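\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*),leftmargin=3em}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\md}{md}
\newcommand{\lm}{\mathbb{L}^2(K)}
\newcommand{\bO}{\bar O}
\newcommand{\bz}{\bar z}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\hx}{\hat x}
\newcommand{\ca}{\check\alpha}
\newcommand{\eps}{\varepsilon}

\title{Continuous and causal Reshetnyak majorisation in Lorentzian length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the Lorentzian Majorisation Theorem of Beran and Rott. Under their hypotheses, the majorising map can be chosen continuous and the majorising loop timelike. Under strict triangle comparison, the map also preserves the causal relation, a point which their work leaves open. We then treat arbitrary causal loops. Every such loop is majorised if arcs of length zero may be skipped. A loop made of two curves of positive length is majorised without skipping if and only if its arcs of length zero occur only at the ends of the curves. For timelike polygons, the inequalities between the vertices follow from the four-point condition alone, without geodesics.
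\end{abstract}

\tableofcontents

\section{Introduction}

Lorentzian length spaces \cite{KS18} make it possible to study curvature through the time separation function $\tau$, much as Alexandrov geometry studies it through a distance. This paper concerns one of the main tools for upper curvature bounds.

Reshetnyak's theorem \cite{Res68}, see also \cite{AKP24}, says that a sufficiently short closed curve in a CAT($k$) space can be filled by a 1-Lipschitz map from a convex region of the model plane, with boundary length preserved. Beran and Rott \cite[Theorem 3.9]{BR25} proved a Lorentzian counterpart. They consider two timelike rectifiable curves with common endpoints in a $(\leq K)$-comparison neighbourhood of a strongly causal space. They fill this loop by a \emph{long} map, that is, a map which does not decrease $\tau$, defined on a convex region of $\lm$ with causal boundary. The polygonal case has since been used for sharp length estimates \cite{ERX26}.

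Unlike a 1-Lipschitz map, a long map need not be continuous, so this theorem does not produce a disc spanning the loop. Nor need a long map be \emph{strongly long}, that is, preserve $\leq$ as well. As explained in \cite[Section 5]{BR25}, the causal relation is lost in a limit of discontinuous, approximately long maps. Finally, the theorem excludes curves with null pieces, such as triangles with a null side.

We address all three points. Precise definitions are given in Section \ref{sec:prelim}. Briefly, a loop is \emph{majorised} if it is the length-preserving image of a convex loop under a long map of the enclosed region. It is \emph{weakly majorised} if this holds when arcs of length zero may be skipped or collapsed. An \emph{inner null arc} of a curve is a subarc of length zero with positive length both before and after it. Condition (N), which matters only for curves of total length zero, says that overlapping null maximisers combine to a null maximiser.

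\begin{thm}[Majorisation of causal loops]\label{thm:main}
Let $U$ be a $(\leq K)$-comparison neighbourhood with unique geodesics in a Lorentzian pre-length space $X$. Let $C=(\alpha,\beta)$ be a causal loop in $U$ from $O$ to $z$, with $0<\tau(O,z)<D_K$.
\begin{enumerate}
\item $C$ is weakly majorised.
\item Suppose that $\alpha$ and $\beta$ have positive length, or that $U$ satisfies (N). Then $C$ is majorised if and only if neither curve has an inner null arc. In that case, if $X$ is strongly causal, the majorising map can be chosen continuous.
\item If $U$ satisfies strict triangle comparison, or if $\leq$ is closed in $U\times U$, then the maps in (i) and (ii) can in addition be chosen strongly long.
\end{enumerate}
In all cases the endpoints of the convex loop can be taken at time separation $\tau(O,z)$.
\end{thm}

Strong causality implies uniqueness of geodesics. So in the setting of \cite{BR25} we obtain a continuous map, and the majorising loop is itself timelike and rectifiable. Section \ref{sec:outlook} shows that uniqueness of geodesics is necessary, and that the hypotheses used for continuity and for (iii) cannot be dropped.

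The same construction applies to spaces without geodesics, which are the purpose of the four-point condition of \cite{BR25}. In Theorem \ref{thm:discrete} we show that this condition alone majorises the vertex set of every timelike polygon. This is a Lorentzian version of a theorem of Toyoda \cite{Toy19}.

Several ingredients come from earlier work. The development of a curve about a point, and the description of its convexity by a differential inequality, are classical in Alexandrov geometry \cite{AKP24}. From \cite{BR25}, and ultimately from Reshetnyak, we take the fan of geodesics issuing from $O$, the cutting of segments where they cross the fan, and the idea of collapsing a region along level sets of a time separation. The difference is that we write the map down directly, without taking a limit of maps. The convex curve is the development of a convex envelope of the time separation from $O$. Each interval on which the envelope is strictly smaller gives a model triangle, which we fill using bipolar coordinates (Lemma \ref{lem:gap}).

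\section{Preliminaries}\label{sec:prelim}

For Lorentzian pre-length spaces and the additive length functional $L_\tau$, see \cite{KS18,BKR24}. Our conventions on $K$ are those of \cite{BR25}: $D_K=\pi/\sqrt{-K}$ for $K<0$, and $D_K=\infty$ otherwise. Curves are continuous and future-directed, and $*$ denotes concatenation. After reparametrising, we may and do assume that curves in $X$ are not constant on any interval. As in \cite{BR25}, a geodesic $[x,y]$ from $x$ to $y\gg x$ has constant speed: it is a curve $c$ on $[0,1]$ with $\tau(c(t),c(t'))=(t'-t)\tau(x,y)$ for $t\leq t'$.

The space $X$ is strongly causal if the diamonds $I(x,y)$ form a subbase of its topology. We use this only through the consequence that every point has a neighbourhood basis of causally convex sets.

\begin{dfn}[Comparison neighbourhoods]
An open set $U$ is a \emph{$(\leq K)$-comparison neighbourhood} if the following hold.
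\begin{enumerate}
\item The set $\{\tau<D_K\}\cap(U\times U)$ is open and $\tau$ is continuous on it.
\item Any $x\ll y$ in $U$ with $\tau(x,y)<D_K$ are joined by a geodesic in $U$.
\item For points $p,q$ on the sides of a triangle $x\ll y\ll z$ in $U$ with $\tau(x,z)<D_K$, the comparison points in $\lm$ satisfy $\tau(\bar p,\bar q)\leq\tau(p,q)$.
\end{enumerate}
It has \emph{unique geodesics} if the geodesic in (ii) is unique. It satisfies \emph{strict triangle comparison} if both (iii) and the implication $\bar p\leq\bar q\Rightarrow p\leq q$ hold for points on the timelike sides of triangles $x\leq y\ll z$ and $x\ll y\leq z$.
\end{dfn}

We name two further conditions.
\begin{enumerate}
\item[(S)] $U$ satisfies strict triangle comparison, or $\leq$ is closed in $U\times U$.
\item[(N)] Let $c$ be a causal curve in $U$ and let $t_1<t_2<t_3<t_4$, with $\tau(c(t_1),c(t_4))<D_K$. If $\tau(c(t_1),c(t_3))=\tau(c(t_2),c(t_4))=0$, then $\tau(c(t_1),c(t_4))=0$.
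\end{enumerate}

\begin{dfn}[Majorisation]
A map $f$ is \emph{long} if $\tau(p,q)\leq\tau(f(p),f(q))$ for all $p,q$. It is \emph{strongly long} if moreover $p\leq q$ implies $f(p)\leq f(q)$. Subsets of $\lm$ always carry the restrictions of $\tau$ and $\leq$.

A \emph{causal loop} is a pair of causal curves on $[0,1]$ with the same, timelike related, endpoints. A causal loop $(\bar\alpha,\bar\beta)$ in $\lm$ is \emph{convex} if its endpoints have time separation less than $D_K$ and it bounds a compact convex region $R$, possibly a segment.

A causal loop $(\alpha,\beta)$ in $U$ is \emph{weakly majorised} if there are a convex loop, a long map $f:R\to U$ and a non-decreasing $\varphi:[0,1]\to[0,1]$ fixing $0$ and $1$, such that
\[
f\circ\bar\alpha=\alpha\circ\varphi,\qquad L_\tau(\bar\alpha|_{[0,t]})=L_\tau(\alpha|_{[0,\varphi(t)]})\quad\text{for all }t,
\]
and the same holds for $\beta$ with a second such function. It is \emph{majorised} if both functions can be taken to be the identity.

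An \emph{inner null arc} of $\alpha$ is a non-trivial interval on which $t\mapsto L_\tau(\alpha|_{[0,t]})$ is constant, with value strictly between $0$ and $L_\tau(\alpha)$.
\end{dfn}

Let $\sn$ solve $\sn''=K\sn$ with $\sn(0)=0$ and $\sn'(0)=1$, and put $\md(a)=\int_0^a\sn$. A function $u$ on a compact interval of length less than $D_K$ is \emph{$K$-affine} if $u''=1+Ku$. If $\sigma_0$ is the midpoint of the interval, this says that
\[
\frac{u(\sigma)-\md(\sigma)}{\sn'(\sigma-\sigma_0)}\quad\text{is an affine function of the increasing variable}\quad\frac{\sn(\sigma-\sigma_0)}{\sn'(\sigma-\sigma_0)}.
\]
We call $u$ \emph{$K$-convex} if this function is convex. The elementary theory of convex functions, including interpolation and envelopes, carries over through this substitution.

We use the following standard facts about $\lm$; see \cite[Lemma 2.4]{BS23} for the Law of Cosines. Fix $\bO\ll\bz$ with $D=\tau(\bO,\bz)<D_K$, and write $|p|=\tau(\bO,p)$. Timelike vectors are given positive square.

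\begin{enumerate}[label=(M\arabic*)]
\item On $\{0<|p|<D_K\}$ there are polar coordinates $(a,\theta)$ with $a=|p|$, $\bz=(D,0)$ and metric $da^2-\sn(a)^2d\theta^2$. For $p=(a,\theta)$ and $q=(b,\theta')$, we have $p\leq q$ if and only if $a\leq b$ and
\[
\md(b-a)-\sn(a)\sn(b)\big(\cosh(\theta-\theta')-1\big)\geq0.
\]
In that case this expression equals $\md\tau(p,q)$. In particular, decreasing the angle preserves $\leq$ and does not decrease $\tau$.

\item Let $Q(p,q)=\frac12\langle p-q,p-q\rangle$, computed in the Minkowski plane or in the ambient space of the model quadric. In a causal diamond whose tips have time separation less than $D_K$, two points are causally related exactly when $Q\geq0$, and then $Q$ is $\md$ of their time separation. The function $Q(p,\cdot)$ is $K$-affine along unit speed timelike geodesics.

\item If $a\geq0$, $c>0$ and $a+c\leq b<D_K$, there is a triangle $\bO\leq x\ll y$ with $|x|=a$, $\tau(x,y)=c$ and $|y|=b$. Hence the $K$-affine function on an interval of length $c$ with end values $\md a$ and $\md b$ has the form $\md\circ r$, where $a\leq r\leq b$ and $r(\sigma)-\sigma$ is non-decreasing.

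\item Central projection (the identity if $K=0$) maps $J(\bO,\bz)$ onto a compact convex quadrilateral and geodesics to straight segments. It can be chosen so that causal curves from $\bO$ to $\bz$ are graphs over the \emph{axis} $[\bO,\bz]$, with $\theta>0$ on the positive side.
\end{enumerate}

We call a causal curve from $\bO$ to $\bz$ \emph{convex} if it is the graph of a concave function. A convex loop consists of one convex curve and the mirror image of another.

\begin{lem}[Null pieces of convex curves]\label{lem:null}
A convex curve consists of a null segment, a curve all of whose non-constant subarcs have positive length, and a second null segment. Any of these parts may be a point.
\end{lem}
\begin{proof}
Suppose a one-sided tangent at $p$ is null and points away from the axis. By concavity, the curve lies on the closed future side of this null line. Its part before $p$ lies in $J^-(p)$, and hence on the line. The dual statement holds for null tangents pointing towards the axis. So between the maximal initial and final null segments, all one-sided tangents are timelike.
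\end{proof}

\begin{lem}[Pasting]\label{lem:paste}
Let a convex set $R\subseteq J(\bO,\bz)$ be a finite union of closed sets $A_i$. If $f:R\to X$ is (strongly) long on each $A_i$, then it is (strongly) long.
\end{lem}
\begin{proof}
Let $p\leq q$ and put $p_0=p$. If $p_j\neq q$, some $A_i$ contains points of $[p,q]$ arbitrarily shortly after $p_j$, and thus contains $p_j$. Let $p_{j+1}$ be the last point of $[p,q]$ in $A_i$. No index is used twice, so we reach $q$ after finitely many steps. Now apply the reverse triangle inequality, and transitivity of $\leq$, to the points $f(p_j)$.
\end{proof}

\section{Majorisation}

Throughout this section, $U$ is a $(\leq K)$-comparison neighbourhood and $O\ll z$ are points of $U$ with $\tau(O,z)=D<D_K$. A statement that a map is ``(strongly) long'' means that it is long, and that it is strongly long if (S) holds.

For $O\ll x\leq y\leq z$ in $U$, let $\omega(x,y)$ be the angle at $\bO$ of the model triangle with sides $\tau(O,x)$, $\tau(x,y)$ and $\tau(O,y)$. The curvature bound enters only through the next lemma and its time dual.

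\begin{lem}[Two rays]\label{lem:rays}
Let $x_a\in[O,x]$ and $y_b\in[O,y]$ be the points at time separations $a,b>0$ from $O$. Let $p=(a,\theta)$ and $q=(b,\theta')$, where $|\theta-\theta'|\geq\omega(x,y)$. Then
\[
\tau(p,q)\leq\tau(x_a,y_b),\qquad\tau(q,p)\leq\tau(y_b,x_a).
\]
Under (S), $p\leq q$ implies $x_a\leq y_b$, and $q\leq p$ implies $y_b\leq x_a$. If geodesics are unique and $\omega(x,y)=0$, then $x_a=y_a$ for all $a\leq\tau(O,x)$.
\end{lem}
\begin{proof}
By (M1) we may assume $|\theta-\theta'|=\omega(x,y)$. Apply triangle comparison to $O\ll x_c\ll y$ and let $c\uparrow\tau(O,x)$. Since $\omega(x_c,y)\to\omega(x,y)$ and $\tau$ is continuous, the inequalities follow.

Under strict comparison, the causal implications hold by definition. If $\leq$ is closed and $p\leq q$, then $(a-\eps,\theta)\ll q$, so $x_{a-\eps}\ll y_b$, and we let $\eps\to0$. The case $q\leq p$ is the same.

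If $\omega(x,y)=0$, then $\tau(O,y)=\tau(O,x)+\tau(x,y)$. So $[O,x_a]*[x_a,y]$ is a geodesic for $a<\tau(O,x)$, and uniqueness gives $x_a=y_a$. The endpoint follows by continuity.
\end{proof}

Taking $x=y$ and two geodesics gives $x_{a-\eps}\ll y_a\ll x_{a+\eps}$. Hence strong causality implies uniqueness of geodesics, as is known \cite[Theorem 4.7]{BNR25}. From now on we assume that $U$ has unique geodesics.

We next describe convex curves by their time separation from $\bO$.

\begin{dfn}[Profiles and developments]
Let $L>0$. A \emph{profile} is a continuous function $r:[0,L]\to[0,D]$ such that $r(0)=0$, $r(\sigma)-\sigma$ is non-decreasing, and $u=\md\circ r$ is $K$-convex. Its \emph{development} is the curve $\gamma(\sigma)=(r(\sigma),\theta(\sigma))$, $0<\sigma\leq L$, where
\begin{equation}\label{eq:dev}
\theta(\sigma)=\int_{r(\sigma)}^D\frac{da}{\sn a}-\eta(\sigma),\qquad
\eta(\sigma)=\int_\sigma^L\frac{r'-\sqrt{r'^2-1}}{\sn r}.
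\end{equation}
\end{dfn}

Let $P\subseteq[0,L]$ be finite and contain $0$ and $L$. By (M3), the piecewise $K$-affine interpolant $u_P$ of $u$ at $P$ also comes from a profile. Call its development $\gamma_P$. Derivatives of convergent convex functions converge almost everywhere, and the numerator in $\eta$ is bounded by $1$. So dominated convergence gives
\begin{equation}\label{eq:conv}
u_{P_n}\to u\text{ pointwise}\quad\Longrightarrow\quad\gamma_{P_n}\to\gamma\text{ pointwise on }(0,L].
\end{equation}

\begin{lem}[Convex developments]\label{lem:dev}
Let $\gamma$ be the development of a profile $r$.
\begin{enumerate}
\item $\gamma$ extends continuously to $0$ and is parametrised by $\tau$-length. It is a geodesic on every interval where $u$ is $K$-affine. The curve
\[
\Gamma=[\bO,\gamma(0)]*\gamma*[\gamma(L),\bz]
\]
is convex, and its two outer parts are null segments or points.
\item If $r(\sigma)/\sigma$ is bounded near $0$, then $\gamma(0)=\bO$. If $u'(0)>0$, then $\gamma(0)\neq\bO$.
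\item Every convex curve of positive length arises from a profile as in (i).
\end{enumerate}
\end{lem}
\begin{proof}
(i) The function $r$ is absolutely continuous on each $[\eps,L]$, and
\begin{equation}\label{eq:theta}
\theta'=-\sqrt{r'^2-1}\,/\sn r .
\end{equation}
So $\gamma$ has unit speed. The curve $a\mapsto(a,\int_a^{a_0}1/\sn)$ is a null geodesic through $(a_0,0)$, and $\gamma(L)$ lies on the one with $a_0=D$. Thus $\gamma$ stays in the half $\theta\geq0$ of $J(\bO,\bz)$. Being causal, it has a limit $\gamma(0)$, and $|\gamma(0)|=0$.

Where $u$ is $K$-affine, the side $[x,y]$ in (M3) has the same function $r$. After a reflection it satisfies \eqref{eq:theta}, so it agrees with $\gamma$ up to a boost about $\bO$.

In particular, $\gamma_P$ is a broken geodesic. At a break point, both one-sided tangents lie weakly on the side of the radial direction on which $\theta$ decreases. The hyperbolic cosines of their angles with the radial direction are the one-sided derivatives of the profile. So an upward jump of $u_P'$ means precisely a turn towards decreasing $\theta$. The turn into the final null segment has the same sense. Hence $\gamma_P*[\gamma(L),\bz]$ is a concave graph, and by \eqref{eq:conv} so is $\gamma*[\gamma(L),\bz]$. Adding $[\bO,\gamma(0)]$ preserves concavity, because this segment lies on an edge of the quadrilateral in (M4).

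(ii) The point $\gamma(\sigma)$ lies on the null geodesic above for which $\int_{a_0}^D1/\sn=\eta(\sigma)$. Therefore $\gamma(0)=\bO$ if and only if $\eta(\sigma)\to\infty$ as $\sigma\to0$. The integrand of $\eta$ lies between $1/(2u')$ and $1/u'$. If $u'(0)>0$, it is bounded near $0$. If $r(\sigma)/\sigma$ is bounded, the Cauchy--Schwarz inequality gives $\int_0^\delta1/u'\geq\delta^2/u(\delta)\geq c>0$ for all small $\delta$, so the integral diverges.

(iii) Parametrise the middle part $\gamma$ from Lemma \ref{lem:null} by length and put $r=|\gamma|$. Then $r$ is continuous, $r(0)=0$, and $r(\sigma)-\sigma$ is non-decreasing. Inscribe polygons in $\gamma$ whose mesh tends to $0$ and whose lengths tend to that of $\gamma$. Their length parametrisations converge uniformly to $\gamma$. They are concave graphs, so $\md|\cdot|$ is $K$-convex along them by the computation at break points in (i). Hence $r$ is a profile. Finally, $\theta$ is non-increasing along $\gamma$ by convexity, and locally absolutely continuous on $(0,L]$ because $|d\theta|\leq dr/\sn r$. This gives \eqref{eq:theta}, and the position of $\gamma(L)$ gives \eqref{eq:dev}.
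\end{proof}

Now let $\alpha$ be any causal curve in $U$ from $O$ to $z$. Put
\[
\rho(t)=\tau(O,\alpha(t)),\qquad s(t)=L_\tau(\alpha|_{[0,t]}),\qquad L=s(1).
\]
For $t\leq t'$ we have
\begin{equation}\label{eq:basic}
0\leq s(t')-s(t)\leq\tau(\alpha(t),\alpha(t'))\leq\rho(t')-\rho(t).
\end{equation}
So $s$ is continuous, as $\rho$ is. By the last assertion of Lemma \ref{lem:rays}, $\rho$ is strictly increasing where it is positive. For $0<a\leq\rho(t)$, let $F(t,a)$ be the point of $[O,\alpha(t)]$ at time separation $a$ from $O$. For $\sigma\in[0,L]$, put
\[
t_\sigma=\min s^{-1}(\sigma),\qquad\varrho(\sigma)=\rho(t_\sigma).
\]
The function $\varrho(\sigma)-\sigma$ is non-decreasing and left-continuous, so $\varrho$ is lower semicontinuous.

\begin{dfn}[The envelope curve]\label{def:env}
If $L>0$, let $u$ be the largest $K$-convex function below $\md\circ\varrho$, and let $Z=\{u=\md\circ\varrho\}$. As for any convex envelope of a bounded lower semicontinuous function, $u$ is continuous, $Z$ is closed and contains $0$ and $L$, and $u$ is $K$-affine on each component of $[0,L]\setminus Z$. We call these components \emph{gaps}. By (M3) on the gaps and \eqref{eq:basic} on $Z$, we have $u=\md\circ r$ for a profile $r\leq\varrho$. Let $\gamma$ and $\Gamma$ be the curves of Lemma \ref{lem:dev}.

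If $L=0$, let $\Gamma$ be the convex curve made of two null segments, let $\gamma(0)$ be its corner, and put $Z=\{0\}$.

In both cases, $R$ is the convex region between $\Gamma$ and the axis.
\end{dfn}

Consider the set of parameters
\[
E=\{t_\sigma:\sigma\in Z,\ \sigma>0\}\cup\{t\geq t_L:\rho(t)>0\}.
\]
On the first part, put $\ca(t_\sigma)=\gamma(\sigma)$. On the second, let $\ca(t)$ be the point of $[\gamma(L),\bz]$ with $|\ca(t)|=\rho(t)$. Thus $|\ca|=\rho$ on all of $E$.

\begin{lem}[Contact points]\label{lem:contact}
For $t<t'$ in $E$, the angle at $\bO$ between $\ca(t)$ and $\ca(t')$ is at least $\omega(\alpha(t),\alpha(t'))$.
\end{lem}
\begin{proof}
By (M1) it suffices to show $\tau(\ca(t),\ca(t'))\leq\tau(\alpha(t),\alpha(t'))$. This is trivial if $t\geq t_L$. Otherwise, let $P\subseteq Z$ be finite and contain $0$, $L$, $s(t)$ and $s(t')$. List the points $\gamma_P(\sigma)$, $\sigma\in P\setminus\{0\}$, in order as $p_1,p_2,\dots$, and append $\ca(t')$ if $t'>t_L$. Let $x_1,x_2,\dots$ be the corresponding points of $\alpha$, so that $|p_i|=\tau(O,x_i)$.

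We prove $\tau(p_i,p_j)\leq\tau(x_i,x_j)$ by induction on $j-i$. For $j=i+1$, the left side is the length of $\alpha$ between $x_i$ and $x_j$. For $j>i+1$, the timelike segment $[p_i,p_j]$ meets $[\bO,p_{i+1}]$ in a point $p$, by convexity. Let $x\in[O,x_{i+1}]$ correspond to $p$. The induction hypothesis allows us to apply Lemma \ref{lem:rays}, which gives
\[
\tau(p_i,p)\leq\tau(x_i,x),\qquad\tau(p,p_j)\leq\tau(x,x_j).
\]
If $p_i\neq p$, then $x_i\ll x$. If $p_i=p$, then $\omega(x_i,x_{i+1})=0$ and $x_i=x$. In the same way $x\leq x_j$, and the reverse triangle inequality completes the induction.

Now let $P$ increase to a dense subset of $Z$ containing the endpoints of all gaps, and apply \eqref{eq:conv}.
\end{proof}

Let $R_0$ be the union of $[\bO,\gamma(0)]$ and the segments $[\bO,\ca(t)]$, $t\in E$. On $R_0$ define
\begin{equation}\label{eq:f}
f(p)=\begin{cases}F(t,|p|)&\text{if }p\in[\bO,\ca(t)]\text{ and }|p|>0,\\ O&\text{if }|p|=0.\end{cases}
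\end{equation}
By Lemmas \ref{lem:rays} and \ref{lem:contact}, this map is well defined and (strongly) long. Here pairs $p\leq q$ with $|p|=0$ are covered by $\tau(p,q)\leq|q|=\tau(O,f(q))$ and $O\leq f(q)$.

The rest of $R$ is covered by triangles, one for each gap. Filling them is the main step.

\begin{lem}[Filling a gap]\label{lem:gap}
Let $(\sigma_1,\sigma_2)$ be a gap, let $x=\gamma(\sigma_1)$ and $y=\gamma(\sigma_2)$, and let $\Delta$ be the filled triangle with vertices $\bO,x,y$. Then $\Delta$ is non-degenerate, and $f$ extends from $[\bO,x]\cup[\bO,y]$ to a (strongly) long map $\Delta\to U$. This map sends each $\gamma(\sigma)\in[x,y]$ to a point $\alpha(t)$ with $s(t)=\sigma$.
\end{lem}
\begin{proof}
If $\Delta$ were degenerate, then $\varrho(\sigma_2)-\varrho(\sigma_1)=\sigma_2-\sigma_1$. Both $\varrho(\sigma)-\sigma$ and $r(\sigma)-\sigma$ would then equal the same constant on the gap, which is absurd.

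Prolong $[x,y]$ slightly beyond $y$ to a point $w$ with $|w|<D_K$. On $J^+(\bO)\cap I^-(w)$ put
\[
\lambda(p)=\sigma_2+\tau(y,w)-\tau(p,w).
\]
Then $\lambda(\gamma(\sigma))=\sigma$ for $\sigma\in[\sigma_1,\sigma_2]$. For distinct $p\leq q$, the reverse triangle inequality in $\lm$ and its equality case give
\begin{equation}\label{eq:steep}
\lambda(q)-\lambda(p)\geq\tau(p,q)\qquad\text{and}\qquad\lambda(q)>\lambda(p).
\end{equation}

\textbf{A copy of $\alpha$ inside $\Delta$:} For $t\in[t_{\sigma_1},t_{\sigma_2}]$, non-degeneracy and \eqref{eq:basic} give
\[
\rho(t)+\big(\sigma_2+\tau(y,w)-s(t)\big)\leq|y|+\tau(y,w)<|w|.
\]
So there is a unique point $\ca(t)\in J(\bO,w)$, strictly on the same side of $[\bO,w]$ as $y$, with
\[
|\ca(t)|=\rho(t),\qquad\lambda(\ca(t))=s(t).
\]
This defines a continuous, not necessarily causal, curve from $x$ to $y$. It equals $x$ where $\rho=0$ and is injective elsewhere. Let $t<t'$ with $\rho(t)>0$, and write $p=\ca(t)$ and $q=\ca(t')$.

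First, the angle at $\bO$ between $p$ and $q$ is at least $\omega(\alpha(t),\alpha(t'))$. Otherwise (M1) and \eqref{eq:basic} would give
\[
\tau(p,q)>\tau(\alpha(t),\alpha(t'))\geq s(t')-s(t)=\lambda(q)-\lambda(p),
\]
contrary to \eqref{eq:steep}.

Second, $p$ and $q$ lie on different rays from $\bO$. Otherwise
\[
\tau(p,q)=\rho(t')-\rho(t)\geq s(t')-s(t)=\tau(p,w)-\tau(q,w).
\]
Then $q\in[p,w]$, so the common ray passes through $w$, which we have excluded. Hence the direction of $\ca(t)$, seen from $\bO$, moves monotonically from that of $x$ to that of $y$.

Third, $\ca(t)$ and $\gamma(s(t))$ have the same time separation to $w$, and $|\ca(t)|\geq\varrho(s(t))\geq|\gamma(s(t))|$. By the time dual of (M1), the angle at $w$ between $\bO$ and $\ca(t)$ is at most the angle between $\bO$ and $y$. Together with the second observation, this shows $\ca(t)\in\Delta$.

\textbf{The map:} Every segment from $\bO$ to a point of $[x,y]$ therefore meets $\ca$ in exactly one point, which cuts it into two closed parts. Let $A$ be the union of the initial parts and $B$ the union of the final parts. These are compact sets covering $\Delta$, and their intersection is the image of $\ca$. Moreover $[x,y]\subseteq B$, and $\lambda(B)\subseteq[\sigma_1,\sigma_2]$ by \eqref{eq:steep}. Define $f$ on $A$ by \eqref{eq:f}, and put
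\[
f(p)=\alpha(t_{\lambda(p)})\qquad\text{for }p\in B\setminus A.
\]
On $A$, the map is (strongly) long by the first observation and Lemma \ref{lem:rays}. Every $p\in B$, including those in $A\cap B$, is mapped to a point $\alpha(t)$ with $s(t)=\lambda(p)$. So $f$ is strongly long on $B$ by \eqref{eq:steep} and \eqref{eq:basic}. Lemma \ref{lem:paste} finishes the proof.
\end{proof}

\begin{prop}[The envelope map]\label{prop:env}
The resulting map $f:R\to U$ has the following properties.
\begin{enumerate}
\item It is (strongly) long and weakly majorises $(\alpha,[O,z])$. It maps the axis isometrically onto $[O,z]$, and its image lies in the union of the geodesics $[O,\alpha(t)]$ with $\rho(t)>0$.
\item Suppose $X$ is strongly causal and $s$ is injective on $\{t\leq t_L:\rho(t)>0\}$. Then $f$ is continuous at $\bO$ and at every $p$ with $|p|>0$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) A segment in $R$ can enter or leave a gap triangle only through its radial sides, which lie in $R_0$. So every causal segment splits into at most three parts, each of which has both endpoints in $R_0$ or both in one gap triangle. Hence $f$ is (strongly) long.

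By construction, $f$ maps $[\bO,\gamma(0)]$ to $O$, maps $\gamma(\sigma)$ to a point $\alpha(t)$ with $s(t)=\sigma$, and maps $[\gamma(L),\bz]$ monotonically into $\alpha|_{[t_L,1]}$. This is weak majorisation. The remaining claims follow from the formulas for $f$, since $\ca(1)=\bz$.

(ii) We first show that $F$ is continuous. Let $(t_n,a_n)\to(t,a)$ within its domain. The angle $\omega$ between $\alpha(t_n)$ and $\alpha(t)$ tends to $0$. So for small $\eps>0$ and large $n$, Lemma \ref{lem:rays} gives $F(t,a-\eps)\ll F(t_n,a_n)$. If $a<\rho(t)$, it also gives $F(t_n,a_n)\ll F(t,a+\eps)$. If $a=\rho(t)$, we use $F(t_n,a_n)\leq\alpha(t_n)$ instead. Strong causality now yields $F(t_n,a_n)\to F(t,a)$. Similarly, $O\leq f(p)\ll F(1,\eps)$ for $p$ near $\bO$, so $f$ is continuous at $\bO$.

By the assumption on $s$, the point $\ca(t)$ has been defined for every $t$ with $\rho(t)>0$. Its polar angle is monotone in $t$ and has an interval as its range, so $\ca$ is continuous. Also, $\sigma\mapsto t_\sigma$ is continuous on $(0,L]$.

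Let $p_n\to p$ with $|p|>0$. After passing to a subsequence, we are in one of three cases.

If $p_n\in[\bO,\ca(t_n)]$ with $t_n\to t$, then $\rho(t)\geq|p|>0$ and $p\in[\bO,\ca(t)]$. So $f(p_n)\to f(p)$ by continuity of $F$.

If all $p_n$ lie in the set $B$ of one gap, we use that $\lambda(q)>0$ and $f(q)=\alpha(t_{\lambda(q)})$ for all $q\in B$ with $|q|>0$.

Otherwise the $p_n$ lie in the sets $B$ of distinct gaps, which shrink to a point $\sigma\in Z$. On such a set, both polar coordinates lie between their values at the vertices $x$ and $y$. Hence $\sigma>0$, $p=\gamma(\sigma)$, and $f(p_n)\to\alpha(t_\sigma)=f(p)$.
\end{proof}

The envelope map collapses $[\bO,\gamma(0)]$, and its boundary values skip any initial arc of $\alpha$ of length zero. No such defect occurs at the future end. We exploit this by treating the beginning of $\alpha$ backwards in time.

\begin{prop}[Curves of positive length]\label{prop:exact}
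Suppose $L>0$ and $\alpha$ has no inner null arc. Then $(\alpha,[O,z])$ is majorised by a (strongly) long map into $U\cap J(O,z)$, defined on the region between a convex curve and the axis. If $X$ is strongly causal, this map is continuous.
\end{prop}
\begin{proof}
Put $t_-=\max s^{-1}(0)$, so that $s$ is strictly increasing on $[t_-,t_L]$. Choose $\sigma_*\in(0,L)$ at which the monotone function $\varrho$ is differentiable. Put $t_*=t_{\sigma_*}$ and $m=\alpha(t_*)$.

\textbf{Two convex pieces:} Apply the time dual of Proposition \ref{prop:env} to $\alpha|_{[0,t_*]}$, with apex $m$, to obtain $f_1:R_1\to U$. By \eqref{eq:basic} and the choice of $\sigma_*$, the quotient $\tau(\alpha(t),m)/(\sigma_*-s(t))$ stays bounded as $t\uparrow t_*$. So by Lemma \ref{lem:dev}(ii), there is no null segment at the apex.

Next apply Proposition \ref{prop:env} to $[O,m]*\alpha|_{[t_*,1]}$, with apex $O$, to obtain $f_2:R_2\to U$. Here the profile equals $\sigma$ for $\sigma\leq\tau(O,m)$. So the convex curve begins with a timelike segment $[\bO,\bar m]$, which is mapped isometrically onto $[O,m]$.

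In both cases, the convex curve corresponds homeomorphically to the parameter interval of the given curve. On the development, the correspondence is given by length. On the null segment at the far end, it is given by the strictly monotone time separation from the apex. Thus $f_1$ and $f_2$ are majorising maps, and they are continuous if $X$ is strongly causal.

Attach $R_1$ to $R_2$ along $[\bO,\bar m]$, on the side $\theta\geq\theta(\bar m)$. The two maps agree on $R_1\cap R_2=[\bO,\bar m]$ and combine to a map $g:R_1\cup R_2\to U$. Their boundary curves combine to an injective causal curve $c$ from $\bO$ to $\bz$, with length function $s$ and $g\circ c=\alpha$. The curve $c|_{[0,t_*]}$ is convex over $[\bO,\bar m]$, and $c|_{[0,t_-]}$ is a null segment or a point.

\textbf{Straightening in the model space:} Apply Proposition \ref{prop:env} to the curve $c$ in the space $\lm$. For the rest of the proof, $\varrho,u,Z,\gamma,\Gamma,R$ and $\check c$ refer to this construction. We obtain a strongly long map $h$ on $R$. Its image lies in $R_1\cup R_2$, because both sets are convex and contain $\bO$. It is continuous except possibly on $[\bO,\gamma(0)]\setminus\{\bO\}$. We redefine it there, so that it becomes continuous and maps $[\bO,\gamma(0)]$ homeomorphically onto $[\bO,c(t_-)]$.

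By Lemma \ref{lem:dev}(iii), $\varrho|_{[0,\sigma_*]}$ is the profile of $c|_{[0,t_*]}$. Hence no gap is contained in $[0,\sigma_*]$. This leaves two cases.

Suppose $[0,\eps]\subseteq Z$ for some $\eps\in(0,\sigma_*)$. By \eqref{eq:theta}, a single boost about $\bO$ takes $\gamma(\sigma)$ to $c(t_\sigma)$ for all $\sigma\in(0,\eps]$. It therefore takes $\gamma(0)$ to $c(t_-)$. The map $h$ equals this boost on the segments $[\bO,\gamma(\sigma)]$, $0<\sigma\leq\eps$, and we let it do so on $[\bO,\gamma(0)]$ as well.

Otherwise there is a gap $(0,\sigma_2)$. Its triangle is non-degenerate, so $\gamma(0)\neq\bO$, and $u=\md+k\sn$ on the gap for some $k>0$. Then $(\md\circ\varrho)'(0)\geq k$, and Lemma \ref{lem:dev}(ii) gives $c(t_-)\neq\bO$. With affine parameters $\mu\in[0,1]$, the map $h$ is given on the set $A$ of this gap by
\[
[\bO,\check c(t)](\mu)\longmapsto[\bO,c(t)](\mu),\qquad t>t_-.
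\]
We use the same formula for $t=t_-$, where both segments are null and non-constant. Then $h$ is continuous on $A$. On $B$ it equals $c\circ(s|_{[t_-,t_L]})^{-1}\circ\lambda$, which is continuous too.

In either case, the new map $h$ is continuous on $R$ and takes $\Gamma$ homeomorphically onto $c$, preserving length. It is still strongly long. Indeed, let $p\leq q$ with $p\in[\bO,\gamma(0)]$. Since $L>0$, we have $p\ll\bz$. Moving first $q$ and then $p$ slightly along the geodesics towards $\bz$, we approximate $(p,q)$ by timelike pairs in $R\cap I^+(\bO)$. There $h$ is unchanged, and in $\lm$ we may pass to the limit in both $\tau$ and $\leq$.

\textbf{Conclusion:} Put $f=g\circ h$ and $\bar\alpha=(h|_\Gamma)^{-1}\circ c$. Then $f\circ\bar\alpha=\alpha$, the length functions agree, and the axis is mapped isometrically onto $[O,z]$. The map $f$ is (strongly) long on the closed sets $h^{-1}(R_1)$ and $h^{-1}(R_2)$, hence on $R$ by Lemma \ref{lem:paste}. It is continuous whenever $g$ is.
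\end{proof}

\begin{prop}[Curves of length zero]\label{prop:zero}
If $U$ satisfies (N), the conclusion of Proposition \ref{prop:exact} also holds when $L=0$.
\end{prop}
\begin{proof}
Abbreviate $\tau(\alpha(a),\alpha(b))$ to $\tau(a,b)$. We construct strictly nested intervals $[a_k,b_k]$, starting from $[a_0,b_0]=[0,1]$, such that $b_{k+1}-a_{k+1}\leq2^{-k}$ and
\begin{equation}\label{eq:ratios}
0<\frac{\tau(a_k,b_{k+1})}{\tau(a_k,b_k)}<2^{-k},\qquad
0<\frac{\tau(a_{k+1},b_{k+1})}{\tau(a_k,b_{k+1})}<2^{-k}.
\end{equation}
Let $b\geq a_k$ be maximal with $\tau(a_k,b)=0$, and take $b_{k+1}$ slightly larger than $b$. Let $a\in(a_k,b_{k+1}]$ be minimal with $\tau(a,b_{k+1})=0$. By (N) we have $a\geq b$, so it suffices to take $a_{k+1}$ slightly smaller than $a$. Let $t_*$ be the common limit of $a_k$ and $b_k$.

Proposition \ref{prop:exact} applies to the curves
\[
[\alpha(a_k),\alpha(b_{k+1})]*\alpha|_{[b_{k+1},b_k]}\qquad\text{and}\qquad
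\alpha|_{[a_k,a_{k+1}]}*[\alpha(a_{k+1}),\alpha(b_{k+1})].
\]
An arc which a long map takes onto a geodesic of the same length is itself a geodesic. So by Lemma \ref{lem:null}, the majorising regions are triangles with one null side.

Let $R$ be the half diamond of Definition \ref{def:env}, with corner $e=\gamma(0)$. Starting from $p_0=\bO$ and $q_0=\bz$, place these triangles in $R$ successively as $\Delta(p_k,q_{k+1},q_k)$ and $\Delta(p_k,p_{k+1},q_{k+1})$, with $p_k\in[\bO,e]$ and $q_k\in[e,\bz]$. In null coordinates on the compact diamond, $\tau^2$ is comparable to the product of the coordinate differences. So \eqref{eq:ratios} forces $p_k,q_k\to e$, and the triangles tile $R\setminus\{e\}$.

The maps agree on common sides. Combine them and put $f(e)=\alpha(t_*)$. Their boundary parametrisations combine to a curve $\bar\alpha$ with $f\circ\bar\alpha=\alpha$. Lemma \ref{lem:paste}, applied to the union of the first $2k$ triangles for each $k$, shows that $f$ is (strongly) long on $R\setminus\{e\}$. The only points of $R$ causally related to $e$ lie on the two null sides, where $f$ is monotone. So $f$ is (strongly) long on $R$. Finally, for each $k$ a neighbourhood of $e$ is mapped into $J(\alpha(a_k),\alpha(b_k))$. This gives continuity at $e$ if $X$ is strongly causal.
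\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), apply Proposition \ref{prop:env} to $\alpha$ and to $\beta$. For the existence statement in (ii), apply Proposition \ref{prop:exact} or \ref{prop:zero} instead. Reflect the second region in the axis. The union of the two regions is convex, and the two maps agree on the axis. By Lemma \ref{lem:paste} they combine to a (strongly) long map, which is continuous if both are. This also proves (iii).

Conversely, suppose $C$ is majorised and $\alpha$ has an inner null arc. By Lemma \ref{lem:null}, $\bar\alpha$ is constant on this interval. Then so is $\alpha=f\circ\bar\alpha$, a contradiction.
\end{proof}

\section{Four-point condition}

We now drop the existence of geodesics and all topological assumptions. The following definition is the part of \cite[Definitions 4.1 and 4.2]{BR25} that we need.

\begin{dfn}[Four-point condition]\label{def:four}
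A subset $U$ of a Lorentzian pre-length space satisfies the \emph{four-point condition} if the following hold for all $x_1,\dots,x_4\in U$ with $\tau(x_1,x_4)<D_K$.
\begin{enumerate}
\item If $x_2,x_3\in I(x_1,x_4)$, place the comparison triangles $\Delta(\hx_1,\hx_2,\hx_4)$ and $\Delta(\hx_1,\hx_3,\hx_4)$ on opposite sides of their common side. Then $\tau(\hx_2,\hx_3)\leq\tau(x_2,x_3)$.
\item If $x_1\ll x_2\ll x_3\ll x_4$, place the comparison triangles $\Delta(\hx_1,\hx_2,\hx_3)$ and $\Delta(\hx_2,\hx_3,\hx_4)$ on the same side of their common side. Then $\tau(x_1,x_4)\leq\tau(\hx_1,\hx_4)$.
\end{enumerate}
The \emph{strict} condition also requires $\hx_2\leq\hx_3\Rightarrow x_2\leq x_3$ in (i).
\end{dfn}

The next lemma, and the inductive step that uses it, have metric counterparts in \cite{Toy19}.

\begin{lem}[Lengthening two sides]\label{lem:mono}
Let $a\ll b$ in $\lm$ and let $p\in[a,b]$. Let $w,w'$ both lie in $I(a,b)$ or both lie in $I^+(b)$, and let $b,w,w'$ have time separation less than $D_K$ from $a$. Suppose $Q(w,a)\leq Q(w',a)$ and $Q(w,b)\leq Q(w',b)$. If $w\leq p$, then $w'\leq p$ and $\tau(w,p)\leq\tau(w',p)$. If $p\leq w$, then $p\leq w'$ and $\tau(p,w)\leq\tau(p,w')$.
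\end{lem}
\begin{proof}
We have $Q(w,\cdot)\leq Q(w',\cdot)$ on $[a,b]$, since both functions are $K$-affine. If $w\leq p$, then $w'\ll b$, and $Q(w',\cdot)$ is positive after $p$. By connectedness, all points of $[a,b]$ after $p$ lie in $I^+(w')$. So $w'\leq p$, and (M2) gives the inequality. If $p\leq w$, argue in the same way on $[a,p]$.
\end{proof}

\begin{thm}[Majorisation without geodesics]\label{thm:discrete}
Let $U$ satisfy the four-point condition. Let $O=x_0\ll\dots\ll x_n=z$ and $O=y_0\ll\dots\ll y_m=z$ be chains in $U$ with $\tau(O,z)<D_K$. Then there is a convex loop in $\lm$, made of two broken geodesics with vertices $\bx_i$ and $\by_j$, such that
\[
\tau(\bar p,\bar q)\leq\tau(p,q)\qquad\text{for all vertices }p,q.
\]
Equality holds for consecutive vertices and for $(O,z)$. Under the strict condition, $\bar p\leq\bar q$ also implies $p\leq q$.
\end{thm}
\begin{proof}
Put $\sigma_i=\sum_{l<i}\tau(x_l,x_{l+1})$. Let $u$ be the largest $K$-convex function on $[0,\sigma_n]$ with $u(\sigma_i)\leq\md\tau(O,x_i)$ for all $i$. Call $i$ a \emph{contact index} if equality holds. Then $0$ and $n$ are contact indices, and $u$ is $K$-affine between consecutive contact indices. By (M3), $u=\md\circ r$ for a profile $r$. We have $r(\sigma)=\sigma$ on $[0,\sigma_1]$ and $r(\sigma_n)=\tau(O,z)$. So the development $\gamma$ is a convex broken geodesic from $\bO$ to $\bz$. The points $\bx_i=\gamma(\sigma_i)$ give the correct side lengths, and $|\bx_i|\leq\tau(O,x_i)$. Construct the $\by_j$ likewise on the other side of the axis.

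\textbf{Vertices on the same chain:} We show $\tau(\bx_i,\bx_j)\leq\tau(x_i,x_j)$ for $0<i<j$, by induction on $j-i$. If no contact index lies strictly between $i$ and $j$, the left side is $\sigma_j-\sigma_i$ and we are done. Otherwise let $k$ be such an index. The segment $[\bx_i,\bx_j]$ meets $[\bO,\bx_k]$ in a point $p$. Erect comparison triangles for $(O,x_i,x_k)$ and $(O,x_k,x_j)$ on opposite sides of $[\bO,\bx_k]$, with new vertices $\hx_i$ and $\hx_j$. By induction and Lemma \ref{lem:mono}, we have $\hx_i\leq p\leq\hx_j$ and
\[
\tau(\bx_i,\bx_j)\leq\tau(\hx_i,p)+\tau(p,\hx_j).
\]

Let $\phi_1$, $\phi_2$ and $\psi$ be the comparison angles at $x_k$ for the pairs $(O,x_i)$, $(O,x_j)$ and $(x_i,x_j)$. In the configuration of Definition \ref{def:four}(ii) for $O\ll x_i\ll x_k\ll x_j$, the angle at the third point between the first and the fourth is $\phi_1+\psi$. The longest side of a model triangle increases strictly with the opposite angle. Hence the four-point condition gives $\phi_2\leq\phi_1+\psi$.

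Boost $\hx_i$ about $\bx_k$ to the point $x'$ on the same side whose angle with $[\bO,\bx_k]$ is $\min\{\phi_1,\phi_2\}$. By the time dual of (M1), $x'\leq p$ and $\tau(\hx_i,p)\leq\tau(x',p)$. The angle at $\bx_k$ between $x'$ and $\hx_j$ is $\phi_2-\min\{\phi_1,\phi_2\}\leq\psi$. Therefore
\[
\tau(\hx_i,p)+\tau(p,\hx_j)\leq\tau(x',\hx_j)\leq\tau(x_i,x_j).
\]
This completes the induction. Along one chain, the causal implication is automatic.

\textbf{Vertices on different chains:} Suppose $\bx_i\leq\by_j$, where $0<i<n$ and $0<j<m$. The segment between these points meets the axis in a point $p$. Erect comparison triangles for $(O,x_i,z)$ and $(O,y_j,z)$ on opposite sides of the axis. By the previous step, Lemma \ref{lem:mono} applies. It gives $\hx_i\leq p\leq\hat y_j$ and $\tau(\bx_i,\by_j)\leq\tau(\hx_i,\hat y_j)$. Definition \ref{def:four}(i), or its strict form, now yields the claim. The case $\by_j\leq\bx_i$ is symmetric.
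\end{proof}

\section{Sharpness and outlook}\label{sec:outlook}

We close by examining the hypotheses of Theorem \ref{thm:main}. As noted in the proof of Proposition \ref{prop:zero}, geodesic arcs are majorised by geodesic arcs. In particular, a timelike triangle can only be majorised by its comparison triangle, with comparison points mapped to the original points.

Uniqueness of geodesics is necessary even for weak majorisation. If $\alpha$ and $\beta$ are both geodesics, then $\bar\alpha$ and $\bar\beta$ are the same segment. The map takes its point at length $\sigma$ to the point at length $\sigma$ on both $\alpha$ and $\beta$, so $\alpha=\beta$.

The hypothesis in (iii) cannot be dropped. Strongly long majorisation of a timelike triangle implies the causal implication of strict comparison for that triangle. For a concrete example, take the Minkowski plane and redefine $x\leq y$ to mean that $x\ll y$ or $x=y$. This is a strongly causal Lorentzian pre-length space and a $(\leq0)$-comparison neighbourhood. But the sides of every non-degenerate comparison triangle contain distinct null related points, whose images are unrelated.

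Continuity can fail without strong causality. On the Minkowski plane put $\chi(t,x)=x^2t/(x^4+t^2)$ and $\chi(0,0)=0$, and use the metric $d(p,q)=\|p-q\|+|\chi(p)-\chi(q)|$. Since $\chi$ is smooth along every line, this space is still a strict $(\leq0)$-comparison neighbourhood with unique geodesics. Take a timelike triangle with the origin in its interior. Up to an isometry, a majorising map is the identity on the boundary. Longness then forces it to be the identity on every timelike chord, and hence everywhere. As $\chi(x^2,x)=\frac12$ for $x\neq0$, it is not continuous at the origin.

Condition (N) is necessary if all curves of length zero are to be majorised. Suppose $c$ violates it, and close up $c|_{[t_1,t_4]}$ by a geodesic. A curve majorising $c|_{[t_1,t_4]}$ would consist of two null segments, and points on opposite sides of its corner would be timelike related. But sufficiently close points of $c|_{[t_1,t_4]}$ never are.

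Two questions are not settled here. In a space without (N), we do not determine which individual curves of length zero are majorised. For a loop with inner null arcs, we do not know whether the weakly majorising map can always be made continuous in the interior of the region when $X$ is strongly causal.

\end{document}
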